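\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title{A monotone quantity for biomixing by chemotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Ryzhik studied a model of coral spawning in which a density
diffuses, is carried by a flow, aggregates by chemotaxis and is consumed by a
reaction. They proved that in the plane a positive mass always survives, and
that this mass tends to zero as the chemotaxis grows. Without chemotaxis, the
surviving mass has a lower bound that no incompressible flow can break. We give
short, self-contained proofs of these theorems. Both lower bounds are read off,
with explicit constants, from a single quantity that does not increase in time.
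No decay estimate and no reduction to small mass is needed. The upper bound
comes, as before, from the second moment.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this paper is to give a simple account of how much chemotaxis can
help a biological reaction. The question comes from corals, which reproduce by
shedding gametes into the sea. The fertilization rates seen in the field are far
above those predicted by effective diffusion, and the eggs are known to attract
sperm chemically. We refer to Kiselev and Ryzhik \cite{KR} for this background.
To measure the effect of the attraction, they introduced the equation
\begin{equation}\label{eq}
\partial_t\rho+u\cdot\nabla\rho
=\Delta\rho+\chi\nabla\cdot(\rho\nabla\Delta^{-1}\rho)-\epsilon\rho^q,
\qquad \rho(x,0)=\rho_0(x),\quad x\in\R^d.
\end{equation}
The unknown $\rho$ is the density of gametes, $u$ is a given flow, and
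$\chi\ge0$ and $\epsilon>0$ are the strengths of chemotaxis and reaction. The
object of study is the mass that has not yet reacted,
\[
m(t)=\int\rho(x,t)\,dx .
\]

For $u=0$ and $\chi=0$, it is classical that some mass survives when $q>1+2/d$;
see Gmira and V\'eron \cite{GV}. The work that followed \cite{KR} treats the
critical case $d=q=2$ \cite{KR2}, a parabolic equation for the chemical
\cite{AKKL}, bounded domains \cite{ES}, separate egg and sperm densities
\cite{CKL,KNRY}, and fractional diffusion \cite{DK}. Here we return to the two
main theorems of \cite{KR}.

Throughout, $u$ is divergence free and bounded on $\R^d\times[0,T]$ for each
$T$, the datum $\rho_0\in L^1\cap L^\infty$ is nonnegative, and $M=m(0)>0$. We
take $\chi>0$ only when $d=2$, and then $\nabla\Delta^{-1}\rho=K*\rho$ with
$K(x)=x/(2\pi|x|^2)$. A \emph{solution} is a nonnegative distributional solution
of \eqref{eq} such that
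\begin{equation}\label{class}
\rho\in C([0,T];L^1)\cap L^\infty(\R^d\times(0,T))\cap L^2(0,T;H^1)
\qquad\text{for all }T>0.
\end{equation}
We always assume $qd>d+2$, and set
\begin{equation}\label{pa}
p=q-\frac2d>1,\qquad a=\frac{p(p-1)}{q^2(q-1)}>0.
\end{equation}

The first theorem limits what stirring alone can achieve.

\begin{theorem}\label{thm1}
Let $\chi=0$ and $qd>d+2$, and let $\rho$ solve \eqref{eq}. Then for all
$t\ge0$,
\[
m(t)\ge\mu_0:=M\left(1+\frac{\epsilon}{a}\,M^{\frac2d-1}
\int\rho_0^p\,dx\right)^{-\frac1{q-1}}.
\]
In particular, $\mu_0>0$ is independent of $u$, and $\mu_0=M-O(\epsilon)$ as
$\epsilon\to0$.
\end{theorem}

The second shows that strong chemotaxis makes the reaction nearly, but never
entirely, complete.

\begin{theorem}\label{thm2}
Let $d=2$, $q>2$, $\chi>0$ and $\int|x|^2\rho_0\,dx<\infty$, and let $\rho$
solve \eqref{eq}. Then $m(t)$ converges to a limit $m_\infty>0$ as
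$t\to\infty$. For fixed $\rho_0$ and $u$, we have $m_\infty\to0$ as
$\chi\to\infty$, uniformly in $\epsilon$ and $q$.
\end{theorem}

\noindent\textit{Remarks.}
1. These statements contain Theorems 1.1 and 1.2 of \cite{KR}. There $\rho_0$ is
a Schwartz function, $u$ and all its derivatives are bounded on finite time
intervals, and $q$ is an integer in the second theorem. The smooth decaying
solutions of \cite{KR} satisfy \eqref{class}.

\noindent
2. Explicit upper and lower bounds for Theorem~\ref{thm2} are given in
Theorems~\ref{upper} and~\ref{lower}.

\noindent
3. In both settings a solution exists and is unique. We prove this in
Appendix~I, and justify the integrations by parts in Appendix~II. Higher
regularity is not needed, and we do not discuss it. Nor do we discuss the
two-density system of \cite[Section~3]{KR}.

\medskip

Most of the work in \cite{KR} goes into the lower bounds, which are deduced from
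decay in time. For $\chi=0$, the decay comes from comparison with a passive
scalar, the Nash inequality and duality. It is combined with a bound on ratios
of norms, an optimized splitting of a time integral, and an argument by
contradiction. For $\chi>0$, one waits until $\chi m$ is small, proves decay of
the $L^q$ norm by two Gagliardo--Nirenberg inequalities with an exponent below
one, and repeats the argument using a uniform $L^\infty$ bound. The recent proof
in \cite{DK} also passes through $L^q$ and $L^\infty$ estimates.

We replace these steps, in both cases at once, by the observation that
\begin{equation}\label{L}
L(t)=\frac{\epsilon}{m^p}\int\rho^p\,dx+\frac{a}{m^{q-1}}-\frac{\chi}{m^{p-1}}
\end{equation}
does not increase. Since $q>p$, a small mass would make $L$ large, so the mass
cannot become small. The exponent $p=q-2/d$ is chosen so that the dissipation of
$\int\rho^p$ controls the first power of $\int\rho^q=-m'/\epsilon$. The energy
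inequality can then be integrated exactly.

The ingredients of this computation are known. In the plane,
Lemma~\ref{sobolev} is the inequality behind the small mass estimates of J\"ager
and Luckhaus \cite{JL}. The idea of dividing $\int\rho^p$ by $m^p$, so that the
reaction keeps a good sign, is from \cite[Lemma~2.2]{KR}. Our contribution is
the choice of $p$ and the resulting monotone quantity, which we have not seen
elsewhere. For the upper bound we follow \cite{KR} in using the second moment
method from the theory of blow up \cite{Nagai,Pert}, and only shorten the
calculation. No result of \cite{KR} is assumed.

\section{Reaction, advection and diffusion}\label{rad}

This section contains the proof of Theorem~\ref{thm1}. We keep the chemotactic
term in the computation, since it costs nothing and will be needed in
Section~\ref{chem}. Write
\[
P=\int\rho^p\,dx,\qquad R=\int\rho^q\,dx,\qquad
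D=\int_{\{\rho>0\}}\rho^{p-2}|\nabla\rho|^2\,dx .
\]
Testing \eqref{eq} with $1$ and with $p\rho^{p-1}$ gives
\begin{align}
m'&=-\epsilon R,\label{mass}\\
P'&=-p(p-1)D+\chi(p-1)R-\epsilon p\int\rho^{p+q-1}\,dx.\label{energy}
\end{align}
The flow drops out because it is divergence free. In the chemotactic term we
used that $p+1=q$ whenever $\chi>0$. The functions $m$ and $P$ are locally
absolutely continuous, and these identities hold for almost every $t$; see
Appendix~II.

We first bound the reaction rate by the dissipation. The tool is the Sobolev
inequality
\begin{equation}\label{sob}
\|f\|_{L^{d/(d-1)}}\le\|\nabla f\|_{L^1},\qquad f\in W^{1,1}(\R^d);
\end{equation}
see \cite[Section~5.6.1]{Evans}. For $d=1$ the left side is $\|f\|_{L^\infty}$,
and \eqref{sob} follows from the fundamental theorem of calculus.

\begin{lemma}\label{sobolev}
For every nonnegative $\rho\in L^1\cap L^\infty\cap H^1$, we have
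$R\le q^2m^{2/d}D$.
\end{lemma}

\begin{proof}
Let $f=\rho^{q-1/d}$, and note that $q-1-\frac1d=\frac q2+\frac{p-2}2>0$. By
H\"older's inequality, \eqref{sob} and the Cauchy--Schwarz inequality,
\[
R=\int\rho^{1/d}f\,dx\le m^{1/d}\|f\|_{L^{d/(d-1)}}
\le q\,m^{1/d}\int\rho^{q-1-1/d}|\nabla\rho|\,dx
\le q\,m^{1/d}R^{1/2}D^{1/2}.
\]
Since $R$ is finite, the claim follows.
\end{proof}

\begin{lemma}\label{monotone}
Let $\rho$ solve \eqref{eq}, with $\chi=0$ or $d=2$. Then $L$ is nonincreasing
and $\inf_{t\ge0}m(t)>0$.
\end{lemma}

\begin{proof}
We work on the maximal interval $[0,T_*)$ on which $m>0$. The powers
$\rho^{p-1}$ and $\rho^{q-1}$ increase together, so
\[
m\int\rho^{p+q-1}\,dx-PR
=\frac12\iint\big(\rho^{p-1}(x)-\rho^{p-1}(y)\big)
\big(\rho^{q-1}(x)-\rho^{q-1}(y)\big)\rho(x)\rho(y)\,dx\,dy\ge0 .
\]
Combining this with \eqref{mass} and \eqref{energy}, and then using
Lemma~\ref{sobolev}, we find
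\[
\left(\frac P{m^p}\right)'=\frac1{m^p}\left(P'+\frac{\epsilon pPR}{m}\right)
\le\frac{p-1}{m^p}\,(\chi R-pD)
\le(p-1)\left(\frac{\chi}{m^p}-\frac{p}{q^2m^q}\right)R .
\]
Multiply by $\epsilon$ and substitute $\epsilon R=-m'$. By the definition of
$a$, the result is
\[
\left(\frac{\epsilon P}{m^p}\right)'
\le\left(\frac{\chi}{m^{p-1}}-\frac{a}{m^{q-1}}\right)',
\]
that is, $L'\le0$. In particular,
\begin{equation}\label{key}
\frac{a}{m(t)^{q-1}}-\frac{\chi}{m(t)^{p-1}}\le L(0).
\end{equation}
As $q>p>1$, the left side tends to $+\infty$ when $m\to0$. Thus $m$ is bounded
away from zero on $[0,T_*)$, and $T_*=\infty$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
For $\chi=0$, inequality \eqref{key} reads
$a\,m(t)^{1-q}\le aM^{1-q}+\epsilon M^{-p}P(0)$. This is the same as
$m(t)\ge\mu_0$.
\end{proof}

\section{The effect of chemotaxis on the reaction}\label{chem}

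In this section we assume the hypotheses of Theorem~\ref{thm2}.
Lemma~\ref{monotone} already shows that some mass survives, so it remains to
show that little does. Let
\[
I(t)=\int|x|^2\rho(x,t)\,dx,
\]
where the origin may be placed at any point. Symmetrization in $x$ and $y$ gives
\begin{equation}\label{symm}
2\int\rho\,x\cdot(K*\rho)\,dx
=\iint(x-y)\cdot K(x-y)\,\rho(x)\rho(y)\,dx\,dy=\frac{m^2}{2\pi}.
\end{equation}
We test \eqref{eq} with $|x|^2$, as justified in Appendix~II, and discard the
reaction term. This yields
\begin{equation}\label{virial}
I'\le4m-\frac{\chi}{2\pi}m^2+2\int(x\cdot u)\rho\,dx .
\end{equation}

\begin{theorem}\label{upper}
Let $\tau>0$, and suppose that $|u|\le U$ on $\R^2\times[0,\tau]$. Then
\begin{equation}\label{up}
m(\tau)\le\frac{2\pi(4+U^2\tau)}{\chi}
+\left(\frac{4\pi I(0)}{\chi\tau}\right)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Denote the first term on the right by $\mu$. We may assume $m(\tau)>\mu$. For
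$0<t<\tau$ we have $2x\cdot u\le|x|^2/(\tau-t)+U^2\tau$ and $m(t)\ge m(\tau)$.
Hence \eqref{virial} implies
\[
\big((\tau-t)I\big)'\le-\frac{\chi}{2\pi}(\tau-t)\,m(m-\mu)
\le-\frac{\chi}{2\pi}(\tau-t)\big(m(\tau)-\mu\big)^2 .
\]
Integration over $[0,\tau]$ gives
$\frac{\chi\tau^2}{4\pi}(m(\tau)-\mu)^2\le\tau I(0)$, which is \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The limit $m_\infty$ exists by \eqref{mass} and is positive by
Lemma~\ref{monotone}. It is at most $m(1)$. For $\tau=1$, the right side of
\eqref{up} involves neither $\epsilon$ nor $q$, and tends to zero as
$\chi\to\infty$.
\end{proof}

\noindent\textit{Remark.}
Inequality \eqref{up} also gives the rates in \cite[Theorem~4.2]{KR}. If $u=0$,
then $m_\infty\le8\pi/\chi$. If $u$ is bounded uniformly in time and $\chi\ge1$,
then $m(\tau)\le C(\chi\tau)^{-1/2}$ for $\tau\le\chi^{1/3}$, and so
$m_\infty\le C\chi^{-2/3}$, with $C=C(U,I(0))$. When comparing constants, note
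that the computation in \cite{KR} omits the factor $1/(2\pi)$ in $K$.

\medskip

The lower bound can be made explicit as well. In the plane, $p=q-1$ and
$a=(q-2)/q^2$.

\begin{theorem}\label{lower}
Let $A=a+\epsilon\int\rho_0^{q-1}\,dx$. For every flow $u$ and all $t\ge0$,
\[
m(t)\ge a\min\left(\frac1\chi,\frac MA\right).
\]
\end{theorem}

\begin{proof}
Inequality \eqref{key} now reads $a-\chi m\le(m/M)^{q-1}(A-\chi M)$. If
$A\le\chi M$, it gives $m\ge a/\chi$. Otherwise its right side is at most
$(m/M)(A-\chi M)=Am/M-\chi m$, and so $m\ge aM/A$.
\end{proof}

This is an explicit form of \cite[Theorem~4.3]{KR}, where a bound of order
$1/\chi$ is stated for suitable data. In particular, for $u=0$ and any datum,
\[
\frac{q-2}{q^2}\le\chi\,m_\infty\le8\pi\qquad\text{as soon as }\chi\ge A/M.
\]

\section{Appendix I: Global existence and uniqueness}\label{app1}

We construct the solution by the usual method of truncation. Put
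$b[f]=u-\chi K*f$, with $b[f]=u$ when $\chi=0$. Then \eqref{eq} takes the form
\[
\partial_t\rho=\Delta\rho-\nabla\cdot(\rho\,b[\rho])-\epsilon\rho^q .
\]
Splitting $K$ at $|x|=1$ shows that
\begin{equation}\label{K}
\big\||K|*|f|\big\|_{L^\infty}\le\|f\|_{L^\infty}+\|f\|_{L^1}.
\end{equation}
For $f\in L^1\cap L^\infty$, the field $b[f]$ is therefore bounded, and so is
its divergence $-\chi f$. By density of test functions,
\begin{equation}\label{div}
\int b[f]\cdot\nabla w\,dx=\chi\int fw\,dx,\qquad w\in W^{1,1}.
\end{equation}

We use the $L^2$ theory of the heat equation \cite[Chapters 1 and 3]{LM}. Let
$W$ be the space of $v\in L^2(0,T;H^1)$ with $\partial_tv\in L^2(0,T;H^{-1})$.
It embeds in $C([0,T];L^2)$, and $C^1([0,T];H^1)$ is dense in it. For
$v_0\in L^2$ and $F\in L^2(0,T;H^{-1})$, the Duhamel formula gives the unique
$v\in W$ with $\partial_tv=\Delta v+F$ and $v(0)=v_0$. By density, each $v\in W$
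satisfies the chain rule
\begin{equation}\label{chain}
\frac d{dt}\int\beta(v)\,dx=\langle\partial_tv,\beta'(v)\rangle
\end{equation}
in time-integrated form, whenever $\beta\in C^2(\R)$, $\beta(0)=\beta'(0)=0$ and
$\beta''$ is bounded. Every solution of \eqref{eq} lies in $W$, since
$\rho\,b[\rho]$ and $\rho^q$ are in $L^2(\R^d\times(0,T))$.

\begin{theorem}\label{exist}
Suppose that $\chi=0$ and $qd>d+2$, or that $d=2$ and $q>2$. Then \eqref{eq} has
exactly one solution.
\end{theorem}

\begin{proof}
Fix $T$, and let $|u|\le U$ up to time $T$. Choose
$N\ge\|\rho_0\|_{L^\infty}$ with $\epsilon N^q\ge\chi N^2$, and write
$\bar f=\min(\max(f,0),N)$. Consider the truncated equation
\begin{equation}\label{duhamel}
\rho(t)=e^{t\Delta}\rho_0-\int_0^te^{(t-s)\Delta}
\big(\nabla\cdot(\bar\rho\,b[\bar\rho])+\epsilon\bar\rho^{\,q}\big)(s)\,ds .
\end{equation}
If $\|f\|_{L^1},\|g\|_{L^1}\le2M$, then
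\begin{align*}
\|\bar f^q-\bar g^q\|_{L^1}&\le qN^{q-1}\|f-g\|_{L^1},\\
\|\bar f\,b[\bar f]-\bar g\,b[\bar g]\|_{L^1}
&\le\int|\bar f-\bar g|\,\big(U+\chi|K|*\bar f+\chi|K|*\bar g\big)\,dx\\
&\le\big(U+2\chi(N+2M)\big)\|f-g\|_{L^1},
\end{align*}
by Fubini's theorem and \eqref{K}. On $L^1$, the operators $e^{t\Delta}$ and
$\nabla e^{t\Delta}$ have norms at most $1$ and $Ct^{-1/2}$. Hence the right
side of \eqref{duhamel} is $\frac12$-Lipschitz on the ball of radius $2M$ in
$C([0,\delta];L^1)$, for some $\delta\in(0,T]$ depending only on
$M,N,U,T,\chi,\epsilon,q,d$. It sends $0$ to a function of norm at most $M$, so
it maps the ball to itself. Its fixed point $\rho$ lies in $W$, because
$\bar\rho\,b[\bar\rho]$ and $\bar\rho^{\,q}$ are bounded in $L^1\cap L^\infty$.

To remove the truncation, apply \eqref{chain} with a convex $\beta\ge0$ that
vanishes exactly on $[0,N]$. Let $w=\max(\beta'(\rho),0)$. For almost every $t$,
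this function is in $H^1$ and vanishes outside the set $\{\rho>N\}$ of finite
measure, so $w\in W^{1,1}$. Since $\bar\rho=0$ where $\rho<0$ and $\bar\rho=N$
where $\rho>N$, we obtain from \eqref{div}
\[
\frac d{dt}\int\beta(\rho)\,dx
\le N\int b[\bar\rho]\cdot\nabla w\,dx-\epsilon N^q\int w\,dx
=(\chi N^2-\epsilon N^q)\int w\,dx\le0 .
\]
As $\beta(\rho_0)=0$, it follows that $0\le\rho\le N$, so $\rho$ solves
\eqref{eq} on $[0,\delta]$. Integrating \eqref{duhamel} in $x$ shows that
$m(t)\le M$. We can therefore restart with the same $M$, $N$ and $\delta$, and
reach time $T$ in finitely many steps.

Finally, given two solutions, take $N$ larger than both on $[0,T]$. Both satisfy
\eqref{duhamel}, and so have mass at most $M$. They are then fixed points of the
same contraction, and agree on successive intervals of length $\delta$. Since
$T$ is arbitrary, the proof is complete.
\end{proof}

\section{Appendix II: The integral identities}\label{app2}

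Here we verify \eqref{mass}, \eqref{energy} and \eqref{virial} for every
solution in the class \eqref{class}. We work on a finite time interval, on which
$b=b[\rho]$ is bounded by some $B$. All limits are taken after integration in
time, which also gives the absolute continuity of $m$, $P$ and $I$.

Let $\phi(x)$ be smooth, with $\phi$, $\nabla\phi$ and $\Delta\phi$ bounded.
Since $\rho$, $b\rho$ and $\rho^q$ are integrable, we may cut off $\phi$ at
infinity in the weak formulation and then remove the cutoff. This gives
\begin{equation}\label{weak}
\frac d{dt}\int\phi\rho\,dx
=\int(\Delta\phi+b\cdot\nabla\phi)\rho\,dx-\epsilon\int\phi\rho^q\,dx .
\end{equation}
The choice $\phi=1$ is \eqref{mass}.

For \eqref{virial}, take $\phi_k=|x|^2/(1+|x|^2/k)$ in the plane. These
functions increase to $|x|^2$ as $k\to\infty$, and satisfy $|\Delta\phi_k|\le4$
and $|\nabla\phi_k|\le2\phi_k^{1/2}\le1+\phi_k$. The right side of \eqref{weak}
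is thus at most $(4+B)M+B\int\phi_k\rho\,dx$. By Gronwall's inequality and
monotone convergence, $I(t)$ is bounded. Dominated convergence now gives
\eqref{weak} with $\phi=|x|^2$. The integrals in \eqref{symm} converge
absolutely by \eqref{K}, and \eqref{virial} follows.

For \eqref{energy}, let $\eta>0$ and define $\beta$ and $\gamma$ on the bounded
range of $\rho$ by
\[
\beta''(s)=p(p-1)(s+\eta)^{p-2},\qquad\gamma'(s)=s\beta''(s),\qquad
\beta(0)=\beta'(0)=\gamma(0)=0 .
\]
Extend $\beta$ to $\R$ with bounded continuous second derivative. We have
$\rho\nabla\beta'(\rho)=\nabla\gamma(\rho)$, and $\gamma(\rho)\in W^{1,1}$ for
almost every $t$ because $|\gamma'(s)|\le Cs$. Hence \eqref{chain} and
\eqref{div} give
\[
\frac d{dt}\int\beta(\rho)\,dx=-\int\beta''(\rho)|\nabla\rho|^2\,dx
+\chi\int\rho\,\gamma(\rho)\,dx-\epsilon\int\rho^q\beta'(\rho)\,dx .
\]
If $p\ge2$, we may take $\eta=0$ from the start, and this is \eqref{energy}. If
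$1<p<2$, let $\eta\downarrow0$. For $s>0$, the functions $\beta$, $\beta'$,
$\beta''$ and $\gamma$ increase to $s^p$, $ps^{p-1}$, $p(p-1)s^{p-2}$ and
$(p-1)s^p$. Also, $\nabla\rho=0$ almost everywhere on $\{\rho=0\}$. Monotone
convergence thus applies to each term. The terms without a gradient have finite
limits, since $\rho$ is bounded in $L^1\cap L^\infty$. Therefore $D$ is
integrable in time, and \eqref{energy} holds.

\end{document}
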